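# Extinction thresholds for the mass-action SIS patch model: a uniform bound, and recurrent epidemics without endemic equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the mass-action SIS patch model with $\mathcal R_0<1$, Salako and Wu found three thresholds for the susceptible dispersal rate $d_S$ and asked whether they coincide. They also conjectured that the disease dies out whenever $\mathcal R_0\le1$ and $d_S\ge d_I\mathcal R_0$. We prove this conjecture up to a factor that depends only on the network, and show that the factor cannot be removed. For every $d_S\ne d_I$ there are networks with arbitrarily small $\mathcal R_0$, no endemic equilibrium, and a positive periodic solution. The first two thresholds always coincide. The third can be larger by an arbitrary factor, even for symmetric dispersal on a tree.

## 1. Introduction

We study

$$
S_j'=d_S(LS)_j-(\beta_jS_j-\gamma_j)I_j,\qquad I_j'=d_I(LI)_j+(\beta_jS_j-\gamma_j)I_j,\qquad 1\le j\le n. \tag{1}
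$$

Here $n\ge2$ and $d_S,d_I,\beta_j,\gamma_j>0$. The matrix $L$ is irreducible, with nonnegative off-diagonal entries and zero column sums. The state space is

$$\mathcal E=\Big\{(S,I)\ge0:\ \sum_j(S_j+I_j)=N\Big\}.$$

We write $x\ll y$ for strict inequality in every component. Let $\alpha\gg0$ satisfy $L\alpha=0$ and $\sum\alpha_j=1$. Put $r_j=\gamma_j/\beta_j$ and $T=\sum I_j$.

The disease-free equilibrium (DFE) is $(N\alpha,0)$. Any other equilibrium is an endemic equilibrium (EE). The basic reproduction number is characterised as follows: for $c>0$, the spectral bound of $d_IL+\operatorname{diag}(cN\alpha_j\beta_j-\gamma_j)$ has the sign of $c\mathcal R_0-1$. "GAS" means globally asymptotically stable in $\mathcal E$.

### Previous results

Extending work of Li and Peng [2] on symmetric $L$, Salako and Wu proved the following.

> **[1, Theorem 3.5].** If $\mathcal R_0<1$ and $\sum r_j<N$, there are $0<d_1^*\le d_2^*\le d_3^*$ such that (1) has at least two EE for $d_S<d_1^*$, has no EE for $d_S>d_2^*$, and has a GAS DFE for $d_S>d_3^*$.

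Their bound for $d_3^*$ depends on $\beta,\gamma,N$ and diverges as $\mathcal R_0\uparrow1$. For $\mathcal R_0\le1$ they also prove that the DFE is GAS if $d_S=d_I$, if $r$ is proportional to $\alpha$, or if $N$ is small enough [1, Theorem 3.1]. They leave three problems open.

* **(Q1)** Is $d_1^*=d_2^*=d_3^*$? If not, what happens between the thresholds? [1, Remark 3.6]
* **(Q2)** Conjecture, stated before [1, Proposition 3.3]: if $\mathcal R_0\le1$, the DFE is GAS when $d_S\ge d_I\mathcal R_0$, and also when $N\le\min_j r_j/\alpha_j$.
* **(Q3)** Conjecture, stated before [1, Theorem 3.9]: if $\mathcal R_0>1$ and the EE is unique, it is globally stable.

Castellano and Salako [3] studied the multiplicity of EE in the reaction–diffusion analogue of (1). Recently Li, Song, Zhang and Zhou [4] constructed periodic solutions of the reaction–diffusion SIS model with *standard* incidence, and an unstable EE in its four-patch version. Their examples have $\mathcal R_0>1$, and their periodic solutions bifurcate from the EE. I know of no earlier answer to (Q1)–(Q3), and of no earlier example of persistence in (1) without an EE.

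### New results

The first result is a short consequence of the reduction in [1]. It needs no hypothesis on $\sum r_j$.

**Theorem 1.** Let $\mathcal R_0<1$. There is $d^*\in[0,d_I\mathcal R_0)$, given by (2) below, such that (1) has at least two EE if $0<d_S<d^*$, at least one if $d_S=d^*>0$, and none if $d_S>d^*$. If $\sum r_j<N$, then $d^*>0$.

The main results are Theorems 2–4. Put $\ell_j=-L_{jj}$, $\ell=\max\ell_j$ and $\alpha_*=\min\alpha_j$. Fix a mixing time $\sigma>0$ such that

$$\tfrac34\alpha_j\le(e^{\sigma L})_{jk}\le\tfrac54\alpha_j\quad\text{for all }j,k.$$

**Theorem 2 (uniform extinction).** There is an absolute constant $c_0$ with the following property. Put $C(L)=c_0\,n4^n\ell\sigma\alpha_*^{-3}$. If $\mathcal R_0\le1$, the DFE is GAS in each of these cases:

* (a) $d_S\ge C(L)\,d_I\mathcal R_0$;
* (b) $N\le\min_jr_j/\alpha_j$;
* (c) $n=2$ and $d_S\ge d_I\mathcal R_0$.

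Thus [1, Theorem 3.5] holds with

$$d_1^*=d_2^*=d^*,\qquad d_3^*\le C(L)\,d_I\mathcal R_0 .$$

The constant $C(L)$ is large, but it is independent of $\beta,\gamma,N,d_I$. The extinction result includes the critical case $\mathcal R_0=1$.

**Theorem 3 (recurrent epidemics on symmetric trees).** For every nonempty open interval $\mathcal J\subset(0,\infty)$ there are $n$ and $\Theta>1$ with the following property. Whenever $d_S/d_I\ge\Theta$ and $N>0$, there are a symmetric $L$ whose graph is a tree on $n$ vertices, and positive $\beta,\gamma$, such that:

* (a) $\mathcal R_0\in\mathcal J$ and $\sum r_j<N$;
* (b) all solutions starting in some nonempty open subset of $\mathcal E$ satisfy
$$0<\liminf_{t\to\infty}T(t)\le0.02N,\qquad\limsup_{t\to\infty}T(t)\ge0.98N;$$
* (c) there is a nonconstant positive periodic solution.

For $\mathcal J\subset(0,1)$ these systems satisfy the hypotheses of [1, Theorem 3.5] and have no EE. Hence $d_3^*/d_2^*$ is unbounded even for the optimal thresholds, and the first half of (Q2) is false. Moreover, $C(L)$ cannot be replaced by a function of $n$, even for symmetric $L$.

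For $\mathcal J\subset(1,\infty)$ the EE is unique, since $d_S\ge d_I$ [1, Theorem 3.8]. So (Q3) is false too.

**Theorem 4 (every unequal pair of rates).** Let $d_S\neq d_I$ and $R,N>0$. There are a directed cycle $L$ and positive $\beta,\gamma$ such that $\mathcal R_0<R$, there is no EE, and (1) has a nonconstant positive periodic solution.

So $d_S=d_I$, the case treated in [1], is the only ratio for which some bound on $\mathcal R_0$ guarantees extinction on all networks.

Auxiliary notation below is local to each section.

## 2. Proof of Theorem 1

We use [1, Lemmas 2.4 and 2.5]. For $l>1/\mathcal R_0$, the system

$$d_I(LU)_j+\big(l\beta_j(N\alpha_j-d_IU_j)-\gamma_j\big)U_j=0$$

has a unique positive solution $U^l$, which is continuous in $l$. Write $|U^l|=\sum_jU_j^l$. Then $d_I|U^l|<N$, and $U^l\to0$ as $l\downarrow1/\mathcal R_0$. Also $l(N\alpha-d_IU^l)\to r$ as $l\to\infty$. The EE are exactly the pairs $(l(N\alpha-d_IU^l),\,d_SlU^l)$ of total mass $N$.

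Distinct $l$ give distinct pairs, because $d_SS+d_II=d_SlN\alpha$. The mass condition reads $d_S=D(l)$, where we define

$$
D(l)=d_I-\frac{N(l-1)}{l\,|U^l|},\qquad d^*=\sup_{l>1/\mathcal R_0}D(l). \tag{2}
$$

Since $1/\mathcal R_0>1$, we have $D(l)<d_I/l<d_I\mathcal R_0$, and $D(l)\to-\infty$ as $l\downarrow1/\mathcal R_0$. As $l\to\infty$,

$$lD(l)\to \frac{d_I}{N}\Big(N-\sum r_j\Big).$$

In particular $D(l)\to0$. Hence $d^*\ge0$, the supremum is attained if it is positive, and it is positive if $\sum r_j<N$. For $0<d_S<d^*$, the intermediate value theorem gives a root on each side of a maximiser. ∎

## 3. Proof of Theorem 2

Let $\mathcal A$ be the union of all entire orbits in $\mathcal E$, that is, orbits defined for all $t\in\mathbb R$. Since $\mathcal E$ is compact and forward invariant, $\mathcal A$ is compact and attracts $\mathcal E$ uniformly. On an entire orbit either $I\equiv0$, or $I\gg0$ at all times. Call the orbit *endemic* in the second case.

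**Lemma 5.** If $S(t)\ll N\alpha/\mathcal R_0$ for all $t$ on every endemic entire orbit, then the DFE is GAS.

*Proof.* Let $\phi\gg0$ be a left null vector of $d_IL+\operatorname{diag}(N\alpha_j\beta_j/\mathcal R_0-\gamma_j)$. Then $V=\phi\cdot I$ satisfies

$$V'=\sum_j\phi_j\beta_j(S_j-N\alpha_j/\mathcal R_0)I_j.$$

If $\max_{\mathcal A}V>0$, then at a maximiser both $V'=0$ and $V'<0$. So $I=0$ on $\mathcal A$. The only entire solution of $S'=d_SLS$ with $S\geq0$ and mass $N$ is $N\alpha$. Hence $\mathcal A$ is the DFE, and uniform attraction implies that it is GAS. ∎

### Part (a)

If $\mathcal R_0\le\alpha_*$, endemic orbits satisfy $S_j<N\le N\alpha_j/\mathcal R_0$, and Lemma 5 applies. So assume $\alpha_*<\mathcal R_0\le1$.

Rescale time so that $d_S=1$, and write $\theta$ for the new value of $d_I$. Put

$$\mu=\theta\ell,\qquad\delta=\alpha_*/8,\qquad K=4e^{24},\qquad M=24nK^2\sigma/\delta .$$

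With $c_0=6144K^2$, the hypothesis gives

$$4^n\mu M\le\delta/4. \tag{3}$$

A matrix with nonnegative off-diagonal entries and nonpositive spectral bound has nonpositive diagonal. So $\mathcal R_0\le1$ implies

$$a_j:=\theta\ell_j+\gamma_j-N\alpha_j\beta_j\ge0 .$$

By the pigeonhole principle, we can choose $\nu\in\{\mu,4\mu,\dots,4^n\mu\}$ so that **no $a_j$ lies in $(\nu,4\nu]$**. By (3), $\mu M\le\nu M\le\delta/4$.

Fix an endemic entire orbit and put $x=N\alpha-S$. Then $\sum x_j=T$ and

$$
x_j'=(Lx)_j+(\theta\ell_j-a_j-\beta_jx_j)I_j,\qquad
I_j'=\theta\sum_{k\ne j}L_{jk}I_k-(a_j+\beta_jx_j)I_j. \tag{4}
$$

Let $y=x^+$ be the componentwise positive part, and $Y=\sum y_j\ge T>0$. By (4), almost everywhere,

$$y'\le Ly+\mu I,\qquad Y'\le\mu Y. \tag{5}$$

Call a time $t$ *calm* if $Y(t)\ge(1-\delta)Y(t-\sigma)$. We show that $x\gg0$ at calm times, and then that all times are calm.

**Step 1. At a calm time,**

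$$\tfrac13\alpha_jT\le x_j\le2\alpha_jT\quad\text{for all }j,\qquad Y=T. \tag{6}$$

Put $Y_0=Y(t-\sigma)$ and $p=e^{\sigma L}y(t-\sigma)$. Then $\sum p_j=Y_0$ and $\frac34\alpha_jY_0\le p_j\le\frac54\alpha_jY_0$.

By (5) and variation of constants, $y(t)\le p+g$, where $g\ge0$ and $\sum g_j\le(e^{\mu\sigma}-1)Y_0\le\delta Y_0$. Since $t$ is calm, the nonnegative vector $p+g-y(t)$ has sum at most $2\delta Y_0$. Therefore

$$\tfrac12\alpha_jY_0\le y_j(t)\le\tfrac{11}8\alpha_jY_0 .$$

Thus $x(t)=y(t)$ and $T(t)=Y(t)\in[(1-\delta)Y_0,(1+\delta)Y_0]$. This gives (6).

**Step 2. Calm intervals occur arbitrarily far in the past.**

Call $\tau$ a *record* if it maximises $e^{\nu t}Y(t)$ on $(-\infty,\tau]$. This function is positive and tends to $0$ as $t\to-\infty$, so there are arbitrarily negative records.

Let $\tau_0$ be a record and let $t\in[\tau_0-M,\tau_0]$. Then $Y(t)\ge e^{-\mu M}Y(\tau_0)$ by (5), while $Y(t-\sigma)\le e^{2\nu M}Y(\tau_0)$. Since $e^{-3\nu M}\ge1-\delta$, the time $t$ is calm.

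Suppose that some later time is not calm. Let $t_1\ge\tau_0$ be maximal such that all of $[\tau_0-M,t_1]$ is calm, and put $T_1=T(t_1)$. By continuity,

$$T_1=(1-\delta)\,T(t_1-\sigma). \tag{7}$$

**Step 3. On $[t_1-M,t_1]$ we have $T_1/2\le T\le KT_1$.**

The lower bound follows from (5). For the upper bound, choose $\tau\in[\tau_0,t_1]$ maximising $e^{\nu t}Y(t)$ on $(-\infty,t_1]$. Since $Y=T$ on $[\tau_0-M,t_1]$, we have $T'(\tau)\ge-\nu T(\tau)$. Summing the $I$-equations in (4) gives

$$\sum_j(a_j+\beta_jx_j(\tau))I_j(\tau)\le2\nu T(\tau).$$

So the patches with $a_j+\beta_jx_j(\tau)\le4\nu$ carry at least half of $T(\tau)$.

For such a patch, $a_j\le\nu$ by the choice of $\nu$. By (6), it also satisfies

$$\beta_jx_j(t)\le6\beta_jx_j(\tau)\frac{T(t)}{T(\tau)}\le24\nu e^{-\nu(t-\tau)}\qquad(\tau\le t\le t_1).$$

Hence (4) gives $I_j(t_1)\ge e^{-24}e^{-\nu(t_1-\tau)}I_j(\tau)$. Summing over these patches, we get for $t\in[t_1-M,t_1]$

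$$e^{\nu t_1}T_1\ge\tfrac12e^{-24}e^{\nu\tau}T(\tau)\ge\tfrac12e^{-24}e^{\nu t}T(t).$$

Since $e^{\nu M}\le2$, the upper bound follows.

**Step 4. Contradiction.**

Put $k_j=a_j+\beta_j\alpha_jT_1/6>0$. On $[t_1-M,t_1]$, Steps 1 and 3 give

$$k_j\le a_j+\beta_jx_j\le12Kk_j,\qquad I_j'\le\mu KT_1-k_jI_j .$$

Let $t\in[t_1-\sigma,t_1]$. Integrating from $t_1-M$, and using $M\ge2\sigma$ and $\mu M\le1$, we find

$$k_jI_j(t)\le KT_1\big(k_je^{-k_jM/2}+\mu\big)\le2KT_1/M .$$

Consequently

$$-T'(t)\le\sum_j(a_j+\beta_jx_j)I_j\le 24nK^2T_1/M=\delta T_1/\sigma .$$

So $T(t_1-\sigma)\le(1+\delta)T_1$, which contradicts (7).

Thus every time after a record is calm, and so all times are calm. By (6), $S\ll N\alpha\le N\alpha/\mathcal R_0$. Lemma 5 applies. ∎

### Parts (b) and (c)

Put $\rho_j=r_j/\alpha_j$. We claim that every entire orbit satisfies

$$\min(N,\rho_1,\dots,\rho_n)\,\alpha\le S\le\max(N,\rho_1,\dots,\rho_n)\,\alpha. \tag{8}$$

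Let $\rho$ be the minimum in (8) and put $y=(\rho\alpha-S)^+$. Then $y_j'\le(Ly)_j-\beta_jy_jI_j$ almost everywhere, so $\sum y_j$ is nonincreasing.

If $y\not\equiv0$, a limit of time translates towards $-\infty$ is an entire orbit on which $\sum y_j$ is a positive constant. On that orbit $y'=Ly$ and $y_jI_j=0$. Hence $y\gg0$ and $I=0$, so $N=\sum S_j<\rho$, a contradiction. The upper bound is proved in the same way, using $(S-\rho\alpha)^+$ with $\rho$ the maximum.

In case (b), (8) gives $S\ge N\alpha$. So there is no endemic entire orbit, and Lemma 5 applies.

In case (c), label the patches so that $\rho_1\le\rho_2$. By (b) we may assume $\rho_1<N$, and $\mathcal R_0\le1$ forces $N\le\rho_2$. On an endemic entire orbit, (8) shows that $f_j=\beta_j(S_j-r_j)I_j$ satisfies $f_1\ge0\ge f_2$.

Normalise $L_{12}+L_{21}=1$, and put $s_j=S_j/\alpha_j$ and $v_j=I_j/\alpha_j$. With $F=f_1/\alpha_1-f_2/\alpha_2\ge0$,

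$$(s_2-s_1)'=-d_S(s_2-s_1)+F,\qquad(v_1-v_2)'=-d_I(v_1-v_2)+F .$$

Boundedness on $\mathbb R$ gives $s_1\le s_2$ and $v_2\le v_1$. The difference $\Delta=(s_2+v_2)-(s_1+v_1)$ satisfies

$$\Delta'=-d_S\Delta+(d_I-d_S)(v_1-v_2).$$

When $\Delta\ge0$ we have $v_1\le s_1+v_1\le N$. Boundedness on $\mathbb R$ therefore gives $\Delta\le(d_I/d_S-1)^+N$. Thus

$$s_1\le s_2<s_2+v_2=N+\alpha_1\Delta\le N\max(1,d_I/d_S)\le N/\mathcal R_0,$$

and Lemma 5 applies. ∎

## 4. Proof of Theorem 3

An outbreak at the root of a tree infects almost everyone. The infected drift to the leaves and recover almost simultaneously. A new outbreak starts before they can spread into a large, weakly attached reservoir. At the DFE most of the population is in that reservoir, which is what allows $\mathcal R_0$ to be small. That a long chain of stages can produce epidemic oscillations goes back to Hethcote, Stech and van den Driessche [5].

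By scaling, take $d_I=N=1$, and write $d=d_S$.

### The network

Fix $R\in\mathcal J$. Choose $\eta\le1/2$, the reciprocal of an integer, and put $\varepsilon=\eta/(6R)$. Take $\eta$ so small that

$$R+\eta\in\mathcal J,\qquad\varepsilon\le\tfrac1{72},\qquad e^{-1/(24\varepsilon)}<\eta\varepsilon/4. \tag{9}$$

Put $\zeta=\eta\varepsilon/8$, fix an integer $q\ge8/\zeta$, and put $\lambda=q/(12\varepsilon)\ge6q$. We will choose a large integer $m$, and after that a large $d$.

Let $A$ be the rooted tree with levels $0,\dots,m$ in which the root has $q$ children and each vertex at levels $1,\dots,m-1$ has two children. It has $n_A=1+q(2^m-1)$ vertices. Let $B$ be a star with $n_B=(\eta^{-1}-1)n_A$ vertices. Thus $n=n_A+n_B=n_A/\eta$.

Let $L_0$ be the symmetric dispersal matrix with weight $1$ on each edge of $A$ and $B$. Let $L_1$ be that of a single edge of weight $n_An_B/(nm)$ joining the root of $A$ to the centre of $B$. Set $L=L_0+d^{-1}L_1$, and choose the rates as follows.

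| patch | $\beta_j$ | $\gamma_j$ |
|---|---|---|
| root of $A$ | $\lambda n_A$ | $d^{-2}$ |
| leaves of $A$ | $2n_A$ | $3$ |
| centre of $B$ | $30n_B$ | $3n_B$ |
| all others | $d^{-1}$ | $d^{-2}$ |

### Proof of (a)

As $d\to\infty$ and then $m\to\infty$, we have $\sum r_j\to\frac34+\frac1{10}<1$.

Since $L$ is symmetric,

$$\mathcal R_0=\max_{\phi\ne0}\frac{n^{-1}\sum\beta_j\phi_j^2}{Q(\phi)},\qquad Q(\phi)=-\langle L\phi,\phi\rangle+\sum\gamma_j\phi_j^2 .$$

The form $Q$ remains positive definite at $d=\infty$, so $\mathcal R_0$ converges to its value there.

At $d=\infty$, the maximum of $\phi_{\rm root}^2/Q(\phi)$ is the effective resistance from the root to ground, with each leaf of $A$ grounded through conductance $3$. This resistance is

$$\sum_{k=1}^m\frac1{q2^{k-1}}+\frac1{3q2^{m-1}},$$

which increases to $2/q$ as $m\to\infty$. The root's coefficient in the numerator is $\lambda\eta=qR/2$. The other patches add at most $\max(2\eta/3,10/n)\le\eta$ to the quotient. So the limiting value lies in $[R-o(1),R+\eta]$, and (a) holds for large $m$ and then large $d$.

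### The limit $d\to\infty$

Let $\Pi$ denote averaging over $A$ and over $B$ separately. It is the orthogonal projection onto $\ker L_0$. For fixed $m$ we have $S'=dL_0S+O(1)$. Hence $S-\Pi S=O(e^{-cdt}+d^{-1})$ for some $c>0$.

By Gronwall's inequality, $(\Pi S,I)$ converges, uniformly for $t\in[0,2m]$ and for initial data in $\mathcal E$, to the solution of the *limit system*

$$\bar S'=\Pi(L_1\bar S-f),\qquad I'=L_0I+f,\qquad\bar S=\Pi\bar S .$$

Here $f_j=(\beta_j\bar S_j-\gamma_j)I_j$, with the rates taken at $d=\infty$.

In the limit system, let $s$ and $b$ be the susceptible masses of $A$ and $B$, and let $w$ be the total mass of $B$. Let $z_k$ be the infected mass at level $k$ of $A$, and $Z=\sum z_k$. Then $s+Z+w=1$ and

$$
\begin{aligned}
z_0'&=z_1-qz_0+\lambda sz_0,\\
z_1'&=qz_0+z_2-3z_1,\\
z_k'&=2z_{k-1}+z_{k+1}-3z_k\qquad(2\le k<m),\\
z_m'&=2z_{m-1}-z_m-(3-2s)z_m,\\
w'&=\big((1-\eta)s-\eta b\big)/m,\\
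s'&=-\lambda sz_0+(3-2s)z_m-w'.
\end{aligned} \tag{10}
$$

Let $y_0$ and $y_1$ be the infected masses at the centre of $B$ and in the rest of $B$. The net recovery rate at the centre is $3n_B-30b\ge2n_B$. It follows that $(y_0+2y_1)'\le-\frac12(y_0+2y_1)$, and so

$$0\le w-b\le2e^{-t/2}. \tag{11}$$

Put $P=\sum_{k\le\sqrt m}z_k$ and $t_\pm=m\pm m^{2/3}$.

**Lemma 6.** Let $m$ be large. Every solution of the limit system with $P(0)\ge1-\varepsilon$ satisfies $T(t_+)<\varepsilon$. It also satisfies $P(\tau)>1-\varepsilon$ at a time $\tau\in[m,2m]$ that depends continuously on the initial state.

*Proof.* Every $o(1)$ refers to $m\to\infty$ and is uniform in the initial state.

Given the solution, $z$ is the mass distribution of a random walk on $\{0,\dots,m\}$, with a source $\lambda sz_0$ at $0$. The walk steps from $0$ to $1$ at rate $q$. Elsewhere it steps up at rate $2$ (except at $m$) and down at rate $1$. At $m$ it is killed at rate $3-2s\in[1,3]$.

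The passage times from $k$ to $k+1$ are independent. Their means satisfy $e_0=1/q$ and $e_k=(1+e_{k-1})/2$, so $1-2^{-k}\le e_k\le1$. Their variances are bounded, by comparison with the biased walk on $\mathbb Z$. Each visit to $m$ ends in killing with probability at least $1/2$, so the expected lifetime after reaching $m$ is bounded. By the Chebyshev and Markov inequalities, each of the following has probability $1-o(1)$.

* **(W1)** A walk started at a level $\le\sqrt m$ survives for time $t_-$.
* **(W2)** A walk started anywhere is killed within time $m+\frac12m^{2/3}$.
* **(W3)** A walk started at $0$ stays at levels $\le\sqrt m$ for time $2m^{1/4}$.

*Step 1: an improved bound on the reservoir.* By (W1), $s+w\le\varepsilon+o(1)$ on $[0,t_-]$. On this interval, (10) and (11) give

$$mw'=(1-\eta)(s+w)-w+\eta(w-b)\le(1-\eta)\varepsilon-w+2e^{-t/2}+o(1).$$

Since $w(0)\le\varepsilon$, we obtain $w(t_-)\le(1-\eta)\varepsilon+e^{-1}\eta\varepsilon+o(1)$. At all times $|w'|\le1/m$. Since $e^{-1}+\frac18<\frac12$, it follows that

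$$w\le\varepsilon-\eta\varepsilon/2\qquad\text{on }[t_+,t_++\zeta m]. \tag{12}$$

*Step 2: almost everyone recovers.* Let $W=\sum(2/3)^kz_k$. From (10),

$$W'\le(\lambda s-q/3)z_0-\tfrac16(W-z_0).$$

On $[0,t_-]$ we have $s\le2\varepsilon$, so $\lambda s\le q/6$ and $W'\le-W/6$. At all times $W'\le\lambda W$. Hence $z_0\le W\le e^{-t/7}$ on $[0,t_+]$ for large $m$.

The source therefore contributes mass $o(1)$ during $[\sqrt m,t_+]$. Applying (W2) to the mass present at time $\sqrt m$ gives $Z(t_+)=o(1)$. With (11), this gives $T(t_+)=o(1)$.

*Step 3: a seed remains.* Let $t\ge m$. A walk started at level $k\in[1,\sqrt m]$ makes exactly $k-1$ downward steps and no other step by time $t$ with probability $e^{-3t}t^{k-1}/(k-1)!\ge e^{-3t}$. A walk started at $0$ steps to $1$ and stays there until time $t$ with probability at least $\frac12e^{-3t}$.

Hence $z_1(t)\ge\frac14e^{-3t}$. Integrating $z_0'\ge z_1-qz_0$ over $[t_+-1,t_+]$ gives, for large $m$,

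$$z_0(t_+)\ge e^{-4m}. \tag{13}$$

*Step 4: a new outbreak starts.* For $t\in[t_+,t_++\zeta m]$, put

$$J(t)=\int_{t_+}^t\lambda sz_0,\qquad D(t)=\int_{t_+}^t(3-2s)z_m .$$

Then $Z=Z(t_+)+J-D\le1$, and (W1) gives $D\le Z(t_+)+o(1)J$. So $D=o(1)$ and $Z=J+o(1)$.

As long as $J\le1/2$, (12) gives $s\ge1/3$. Then $z_0'\ge qz_0$, because $\lambda\ge6q$. By (13) and $z_0\le1$, the function $J$ must reach $1/2$ at a time

$$t_*\le t_++4m/q\le t_++\zeta m/2 .$$

Since $J'(t_*)>0$, this time depends continuously on the initial state. Put

$$\tau=t_*+m^{1/4},\qquad t_0=\max(t_+,\,t_*-m^{1/4}).$$

For large $m$ we have $\tau\le t_++\zeta m\le 2m$.

*Step 5: the outbreak is short and almost complete.* On $[t_+,t_*]$ we have $z_0(t)\le e^{-q(t_*-t)}$. So $J(t_0)=o(1)$ and $Z(t_0)=o(1)$. By (W3), $P(\tau)=Z(\tau)-o(1)$.

Next, $z_0'\ge J'-qz_0$ gives

$$\int_{t_0}^{\tau}z_0\ge\frac1q\int_{t_0}^{t_*}J'(t)\big(1-e^{-q(\tau-t)}\big)\,dt=\frac{1-o(1)}{2q}.$$

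Since $s'\le-\lambda z_0s+D'+1/m$, we conclude that

$$s(\tau)\le e^{-\lambda/(2q)}+o(1)=e^{-1/(24\varepsilon)}+o(1).$$

By (9) and (12),

$$P(\tau)=1-w(\tau)-s(\tau)-o(1)\ge1-\varepsilon+\eta\varepsilon/4-o(1)>1-\varepsilon .\qquad∎$$

### Proof of (b) and (c)

Fix a large $m$, which also fixes $n$. The set $\mathcal K=\{(S,I)\in\mathcal E:P\ge1-\varepsilon\}$ is compact and convex, and has nonempty interior in $\mathcal E$.

For $(S,I)\in\mathcal K$, run the full system (1) for the time $\tau(\Pi S,I)$ of Lemma 6. The strict inequalities of the lemma hold with a uniform margin, by compactness. So for all large $d$ this defines a continuous map $\mathcal K\to\mathcal K$, and every solution starting in $\mathcal K$ has $T(t_+)<\varepsilon$.

Such a solution returns to $\mathcal K$ forever, at intervals of length between $m$ and $2m$. Hence $\limsup T\ge1-\varepsilon$ and $\liminf T\le\varepsilon$. Since $T'\ge-(\max_j\gamma_j)T$, we also have $\inf T>0$. This proves (b).

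Brouwer's theorem gives a fixed point of the map, and so a periodic solution. It is positive because $I\not\equiv0$, and nonconstant because $T(t_+)<T(0)$. This proves (c). ∎

## 5. Proof of Theorem 4

A pulse of infected individuals circulates on a cycle. Since $d_S\ne d_I$, it moves relative to the susceptible background and sweeps that background up. This counteracts the spreading caused by dispersal.

We may assume $R<\min(1,d_S/d_I)$. Then $\mathcal R_0<R$ excludes EE by Theorem 1, and any positive periodic solution is nonconstant. The value of $N$ can be adjusted at the end by rescaling $S,I,\beta$. Put $H=\max(1,d_S/d_I)/R$.

### Chains and signals

On a directed cycle with $L_{j+1,j}=1/\tau_j$, use the fluxes $u_j=d_SS_j/\tau_j$ and $v_j=d_II_j/\tau_j$. Write $\beta_j=d_Sd_Ib_j/\tau_j^2$ and $\gamma_j=d_Ic_j/\tau_j$. Then (1) becomes

$$
\frac{\tau_j}{d_S}u_j'=u_{j-1}-u_j-f_j,\qquad
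\frac{\tau_j}{d_I}v_j'=v_{j-1}-v_j+f_j,\qquad f_j=(b_ju_j-c_j)v_j. \tag{14}
$$

A *chain* is a finite list of triples $(\tau_j,b_j,c_j)$. It is *admissible* if all entries are positive, all the numbers $1+c_j-b_jH$ are positive, and the product of these numbers exceeds $1$. Concatenations of admissible chains are admissible.

A *signal* is a pair $(u,v)$ of continuous functions on $\mathbb T=\mathbb R/\mathbb Z$ with $u\ge0$, $v>0$ and $\int_{\mathbb T}(u+v)=1$. Signals carry the supremum norm.

*It suffices to find an admissible chain which, closed into a cycle, has a solution of (14) consisting of signals.* Indeed, such a solution is positive, and its total mass satisfies $N\le\sum\tau_j/\min(d_S,d_I)$. So the flux at the DFE satisfies

$$\bar u=d_SN\Big/\sum\tau_j\le RH.$$

Admissibility provides a positive vector $\xi$ with $\xi_{j-1}<(1+c_j-b_jH)\xi_j$ for all $j$, cyclically. Hence the $I$-equation with $S$ frozen at $(H/\bar u)N\alpha$ has negative spectral bound. This means $\mathcal R_0<\bar u/H\le R$.

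Let $E_a$ denote convolution with the exponential density of mean $a$, with $E_0$ the identity. The periodic response of one patch to an input signal solves

$$u=E_{\tau/d_S}(u_{\rm in}-f),\qquad v=E_{\tau/d_I}(v_{\rm in}+f),\qquad f=(bu-c)v .$$

Suppose the input is bounded by $M$, and $bM\le1/10$ and $c\le1/10$. Then the right-hand side is a $\frac12$-contraction of the ball $\|u\|_\infty,\|v\|_\infty\le2M$ into itself. Its fixed point depends continuously on the input and on $(\tau,b,c)$, including at zero values of these parameters.

This response is again a signal. Evaluating (14) at a minimum of $v$ gives $v>0$. Evaluating it at a minimum of $u$ then gives $u\ge0$. The integral of $u+v$ is preserved. The response of a chain is defined by composition.

### Delays and gates

Fix a compact set of input signals.

**Delays.** Take $k$ patches $(\Lambda/k,0,0)$. As $k\to\infty$, the response tends to

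$$\big(u(\cdot-\Lambda/d_S),\ v(\cdot-\Lambda/d_I)\big), \tag{15}$$

uniformly in the input and in $\Lambda$ in compact subsets of $(0,\infty)$. This is the usual Erlang approximation of a delay.

A fixed chain with $\tau_j>0$ and $b_j=c_j=0$ becomes admissible if we set $c_j=\zeta$ and $b_j=\zeta^2$ with $\zeta>0$ small. As $\zeta\to0$, the change in its response tends to zero uniformly, and hence in $C^1$ by (14).

**Gates.** For $h>H$ and $\epsilon>0$, there is an admissible chain whose response $(\tilde u,\tilde v)$ satisfies, with $K=u+v$,

$$
|\tilde u+\tilde v-K|<\epsilon,\qquad\tilde v<\epsilon\ \text{ where }K\le h-\epsilon,\qquad\tilde u<\epsilon\ \text{ where }K\ge h+\epsilon. \tag{16}
$$

To construct it, choose $M\ge2\max(h+\epsilon,\sup K)$ and $v_*>0$ with $v\ge v_*$ for all inputs. Put $b=1/(10M)$ and $1+c=(1-bh)^{-1}$. Take $k$ patches $(0,0,c)$ followed by $k$ patches $(0,b,0)$.

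All these patches preserve $K$ pointwise. Each of the first kind multiplies $v$ by $1-bh$. Each of the second kind satisfies

$$v_j=\frac{v_{j-1}}{1-bu_j},\qquad u_j=\frac{u_{j-1}}{1+bv_j}.$$

Where $K\le h-\epsilon$, this gives

$$\tilde v\le M\Big(\frac{1-bh}{1-bh+b\epsilon}\Big)^k\to0\qquad(k\to\infty).$$

Where $K\ge h+\epsilon$, put $k'=\lfloor\sqrt k\rfloor$. Suppose $v\le\epsilon/2$ after $k-k'$ patches of the second kind. Since $v$ is nondecreasing along them, $u_j\ge h+\epsilon/2$ in all of them. Then

$$\epsilon/2\ge v_*(1-bh)^k(1-bh-b\epsilon/2)^{-(k-k')},$$

which is false for large $k$. So $v>\epsilon/2$ in the last $k'$ patches, and $\tilde u\le M(1+b\epsilon/2)^{-k'}\to0$.

Finally, $\prod(1+c_j-b_jH)=\big((1-bH)/(1-bh)\big)^k>1$. Fix a large $k$ and replace the zero parameters by small positive ones. By continuity, the resulting chain is admissible and satisfies (16).

Now let $\mathcal C$ be a compact set of signals. Call a map $\mathcal C\to L^1(\mathbb T)^2$ *realisable* if it is a uniform limit, in $L^1$, of response maps of admissible chains. Realisable maps are continuous, and the identity is realisable.

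**Lemma 7.** Let $x\mapsto(u,v)$ be realisable. Then so is its composition with (15). If $h>H$ and $K=u+v\ne h$ almost everywhere for each $x\in\mathcal C$, then so is

$$x\mapsto(K1_{\{K<h\}},\,K1_{\{K>h\}}). \tag{17}$$

*Proof.* Let $\Psi_i$ be approximating response maps. Each $\Psi_i(\mathcal C)$ is a compact set of signals. Append a delay or a gate of accuracy $1/i$ for this set.

For (15), the claim follows because translations are isometries of $L^1$.

For (17), let $x_i\to x$. The sums $K_i$ of the components of $\Psi_i(x_i)$ converge to $K$ in $L^1$. By (16), the outputs converge in measure to the value of (17) at $x$. They are dominated by $K_i+1$, so they converge in $L^1$. On a compact metric space, convergence along every convergent sequence implies uniform convergence. ∎

### Concentrating a pulse

Let $G$ be the 1-periodisation of $t^2e^{-t/w}1_{\{t>0\}}/(2w^3)$. It is the kernel of $E_w^3$, and it is positive and $C^1$.

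As $w\to0$, the difference $wG(wx)-x^2e^{-x}/2$ tends to zero in $C^1([0,1/w])$. The function $x^2e^{-x}/2$ is unimodal, with maximum $2e^{-2}>1/10$. So we can fix $w$ such that $h=1/(10w)$ exceeds $H$, and $G$ takes the value $h$ exactly twice, both times with nonzero derivative.

Let $\|\cdot\|_{\rm Lip}$ be the supremum norm plus the Lipschitz constant, and put

$$\mathcal C=\{\text{signals }(u,v):\ \|u\|_{\rm Lip}+\|v-G\|_{\rm Lip}\le\epsilon_0\}.$$

For small $\epsilon_0>0$, this set is convex and compact in the supremum norm, and each $K=u+v$ is strictly monotone near the two crossing points. Thus $K>h$ on an arc $(a,a')$, and $K<h$ outside its closure. The endpoints are continuous real-valued functions on $\mathcal C$. There is also $\kappa>0$ such that, throughout $\mathcal C$,

$$\kappa\le K\le1/\kappa,\qquad\kappa\le a'-a\le1-\kappa .$$

**Lemma 8.** For every small $\delta>0$ there is a realisable map $x\mapsto(0,p_x)$ on $\mathcal C$, where $p_x$ is a probability density supported in an arc $[a_1(x),a_1(x)+\delta]$ and $a_1:\mathcal C\to\mathbb R$ is continuous.

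*Proof.* Suppose $d_S<d_I$. The other case is its mirror image under $t\mapsto-t$, with $a'$ in the role of $a$. Take $\delta<\kappa$.

A *sweep at level $h$* is (17) followed by (15), with $\Lambda(1/d_S-1/d_I)=\delta$. Up to a translation that does not depend on $x$, it acts on the sum of the components by

$$K\mapsto K1_{\{K>h\}}+(K1_{\{K<h\}})(\cdot-\delta).$$

So the mass in $(a,a')$ stays in place, and the mass outside advances by $\delta$.

Under repeated sweeps, the density on $(a,a')$ stays above $h$. At almost every point outside, the density is either zero or a translated value of the original outside density, so it stays below $h$. Lemma 7 therefore applies at every sweep.

After $\lceil1/\delta\rceil$ sweeps, all the outside mass has been deposited in $(a,a+\delta)$. Almost every point of this arc has received at least $\kappa/\delta-1$ contributions, each at least $\kappa$. Elsewhere the density is at most $1/\kappa$.

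Put $h_2=2/\kappa>h$. For small $\delta$, the density now exceeds $h_2$ on $(a,a+\delta)$ and is below $h_2$ elsewhere. By the same argument, $\lceil1/\delta\rceil$ sweeps at level $h_2$ move all the mass into $(a,a+\delta)$. A last application of (17) at level $h_2$ puts it all in the second component. Restoring the translations gives $a_1=a+\text{const}$. ∎

### Closing the cycle

Choose an integer $k>\max_{\mathcal C}a_1$. Follow the map of Lemma 8 by the delay (15) with $\Lambda(x)=d_I(k-a_1(x))$. This gives $(0,p)$, where $p$ is a probability density supported in $[0,\delta]$.

Then apply three patches $(d_Iw,0,0)$. The result is $(0,G*p)$. Since $G\in C^1$, we can fix $\delta$ so small that $\|G*p-G\|_{\rm Lip}\le\epsilon_0/2$ for every such $p$.

The last three patches act on each component by convolution with a $C^1$ kernel. So they define a bounded linear map from $L^1(\mathbb T)^2$ to $C^1(\mathbb T)^2$. We can therefore replace the three stages by admissible chains, in order: first the map of Lemma 8, then the delay, then the last three patches. We do this with a total error below $\epsilon_0/2$ in the norm defining $\mathcal C$, uniformly in $x$.

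For each $x\in\mathcal C$ we now have an admissible chain whose response $\Psi(x)$ to the input $x$ lies in $\mathcal C$. The chain depends on $x$ only through the continuous parameter $\Lambda(x)$, so $\Psi:\mathcal C\to\mathcal C$ is continuous.

By Schauder's theorem, $\Psi$ has a fixed point $x_*$. Close the chain with parameter $\Lambda(x_*)$ into a cycle. The responses of its patches form a 1-periodic solution of (14) consisting of signals, as required. ∎

## 6. What is not claimed

The constant $C(L)$ has not been optimised, and the least number of patches for which $d_3^*>d_2^*$ is not determined. Theorem 3 gives an open set of oscillating solutions, but no individual periodic orbit is shown to be stable. Whether Theorem 4 holds with symmetric $L$ for every ratio $d_S/d_I\ne1$ remains open.

## References

1. R. B. Salako and Y. Wu, *On the dynamics of an epidemic patch model with mass-action transmission mechanism and asymmetric dispersal patterns*, arXiv:2311.06437. Numbering follows the arXiv version.
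2. H. Li and R. Peng, *An SIS epidemic model with mass action infection mechanism in a patchy environment*, Stud. Appl. Math. 150 (2023).
3. K. Castellano and R. B. Salako, *Multiplicity of endemic equilibria for a diffusive SIS epidemic model with mass-action*, arXiv:2307.15155.
4. F. Li, P. Song, K. Zhang and M. Zhou, *Time-periodic solutions of an SIS epidemic model*, arXiv:2610.29062.
5. H. W. Hethcote, H. W. Stech and P. van den Driessche, *Nonlinear oscillations in epidemic models*, SIAM J. Appl. Math. 40 (1981), 1–9.
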